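\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Expansions related to compact Gelfand pairs\\ without continuity}
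\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G/K$ be an irreducible, simply connected, compact symmetric space different from $\S^2$ and $SU(3)/SO(3)$. We determine all positive definite functions on $G$ which are bi-invariant with respect to $K$, assuming neither continuity nor measurability. Each of them is the sum of a Bochner--Godement series and a function supported by the normalizer of $K$. The same holds on $G\times L$ for an arbitrary group $L$.

For the spheres $\S^d$, $d\ge3$, this says that the nugget effect is the only way in which an isotropic covariance function can be discontinuous. We also treat the complex spheres, and we find all traces of a compact simple Lie group regarded as an abstract group.

The method proves Schoenberg's conjecture of 1938 without the measurability hypothesis of Crum: a radial positive definite function on $\R^d$, $d\ge2$, is continuous outside the origin.
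\end{abstract}

\section{Introduction}

In \cite{S42} Schoenberg described the continuous functions $f:[-1,1]\to\R$ for which $f(\xi\cdot\eta)$ is a positive definite kernel on the sphere $\S^d$. They are the sums of the normalized Gegenbauer polynomials $c_n(d,\cdot)$ with non-negative summable coefficients. Berg and Porcu \cite{BP} added a time variable, and Berg, Peron and Porcu \cite{BPP} placed both results in the setting of compact Gelfand pairs.

A kernel $\kappa$ on a set is positive definite if all matrices $[\kappa(x_j,x_k)]$ are positive semidefinite. A function $f$ on a group $L$ is positive definite if the kernel $f(x^{-1}y)$ is. We write $\cQ(L)$ for the set of all such functions, and $\cP(L)$ for the continuous ones when $L$ is a topological group. For a compact Gelfand pair $(G,K)$ we denote by $Z$ the set of spherical functions, by $\omega_G$ the normalized Haar measure, and we put $\delta(\varphi)=\|\varphi\|_2^{-2}$ for $\varphi\in Z$.

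\begin{thm}\label{thm:BPP} {\rm(Theorem 3.3 in \cite{BPP})} Let $(G,K)$ be a compact Gelfand pair and $L$ a locally compact group. The members of $\cP(G\times L)$ which are bi-invariant with respect to $K$ are the functions
$$
f(x,u)=\sum_{\varphi\in Z}B(\varphi)(u)\varphi(x),\qquad B(\varphi)\in\cP(L),\quad \sum_{\varphi\in Z}B(\varphi)(e_L)<\infty,
$$
and $B(\varphi)(u)=\delta(\varphi)\int_G f(x,u)\overline{\varphi(x)}\,d\omega_G(x)$.
\end{thm}

Results of this kind are used as lists of the admissible covariance functions of invariant random fields. A covariance function need not be continuous, however. The standard example is the \emph{nugget effect}, which is $1$ at distance zero and $0$ elsewhere. On the line and on the circle there are many others, for instance the real parts of the non-measurable characters. To complete the lists one has to know whether such functions also exist in higher dimensions.

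Schoenberg \cite{S38} conjectured that on $\R^d$, $d\ge2$, the nugget effect is the only source of discontinuity. Crum \cite{C} proved this for measurable functions; see Gneiting and Sasv\'ari \cite{GS} for the history and the role of the question in geostatistics. For the infinite dimensional Hilbert sphere, Christensen and Ressel \cite{CR} found all isotropic positive definite functions without any regularity assumption. Their proof uses configurations of unbounded dimension. Discontinuous positive definite functions on homogeneous spaces also occur in recent work of Damase and Pascoe \cite{DP}. We are not aware of an earlier classification on any sphere of finite dimension $d\ge2$.

Our main result gives the classification for all but two of the irreducible compact symmetric spaces. Let $N$ be the normalizer of $K$. In the cases considered, $A=N/K$ is a finite abelian group. For a character $\chi\in\widehat A$ we let $\varepsilon_\chi$ be the function on $G$ which equals $\chi(xK)$ for $x\in N$ and vanishes outside $N$.

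\begin{thm}\label{thm:M} Let $G/K$ be an irreducible, simply connected symmetric space of compact type, different from $\S^2$ and $SU(3)/SO(3)$, and let $L$ be any group. The members of $\cQ(G\times L)$ which are bi-invariant with respect to $K$ are the functions
$$
f(x,u)=\sum_{\varphi\in Z}B(\varphi)(u)\varphi(x)+\sum_{\chi\in\widehat A}C(\chi)(u)\varepsilon_\chi(x),
$$
where $B(\varphi),C(\chi)\in\cQ(L)$ and $\sum_{\varphi\in Z}B(\varphi)(e_L)<\infty$.
\end{thm}

A more detailed version is Theorem~\ref{thm:main}. On the way we prove Schoenberg's conjecture for arbitrary functions, see Theorem~\ref{thm:euclid}. We do not settle the two excluded spaces. In particular the case of $\S^2$ remains open, cf. Remark~\ref{rem:open}.

The proof rests on two observations. First, in a suitable coordinate for the distance, an isotropic positive definite function is locally a matrix coefficient of the additive group $\R$ with the discrete topology. Second, the distances between the points $\theta,2\theta,\ldots,n\theta$ of a circle are, in the same coordinate, polynomials in $\cos\theta$. Averaging over $\cos\theta$ with a finitely additive measure then removes the discontinuous part of the matrix coefficient.

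Several tools are borrowed. Averaging a kernel over an amenable group to obtain a matrix coefficient is the classical argument for Herz--Schur multipliers, cf. \cite{BF}. Lemma~\ref{lem:weyl} uses the differencing of Weyl and van der Corput. Restricting a bi-invariant function to well chosen pairs of curves is in the spirit of Lafforgue's estimates for continuous matrix coefficients, cf. \cite{La,D}. We also recall, without having been able to check the text, that a 2026 preprint of OpenAI on the chromatic number of the plane contains a rigidity theorem for rotation invariant measures on the characters of the algebraic plane. Such a statement would be close to Theorem~\ref{thm:euclid}. It is not used here.

Section 2 collects the background. The results are formulated in Section 3 and proved in Section 4. Sections 5 and 6 deal with the real and the complex spheres, and Section 7 with compact simple Lie groups.

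\section{Harmonic analysis without continuity}

By a \emph{representation} of a group $G$ we mean any homomorphism $\pi$ into the unitary group of a Hilbert space $\cH$, which need not be separable. Every positive definite kernel has the form $\ip{v_x}{v_y}$. Every $f\in\cQ(G)$ has the form $f(x)=\ip{\pi(x)v}{v}$, and $f$ is bi-invariant with respect to a subgroup $K$ if and only if $K$ fixes $v$.

Let $G$ be a topological group. A vector $v$ is called \emph{continuous} if $x\mapsto\pi(x)v$ is norm continuous. The continuous vectors form a closed invariant subspace $\cH_c$. Its orthogonal complement $\cH_0$ is invariant and contains no continuous vector except $0$. Writing $v=v_c+v_0$ accordingly, we get $f=f_c+f_0$ with $f_c\in\cP(G)$ and $f_0\in\cQ(G)$, cf. \cite{LG}. If $K$ fixes $v$, it fixes $v_c$ and $v_0$. The next lemma is well known.

\begin{lemma}\label{lem:meas} If $G$ is a Lie group and $f\in\cQ(G)$ is a Borel function, then $f_0=0$ almost everywhere.
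\end{lemma}

\begin{proof} The function $x\mapsto\ip{\pi(x)v_0}{\eta}$ is Borel when $\eta$ lies in the orbit of $v_0$, hence for all $\eta\in\cH$. For $\phi\in C_c(G)$ the weak integral $\int\phi(x)\pi(x)v_0\,dx$ with respect to left Haar measure is a continuous vector in $\cH_0$, so it is zero. Thus $\int\phi f_0\,dx=0$ for all $\phi$.
\end{proof}

We need an integral which is defined for non-measurable functions, as constructed by Banach \cite{Ba}. Choose an invariant mean on the discrete abelian group $\R/\Z$. For a bounded function $F$ on $\R$ with bounded support, let $\int F\,dm$ be the mean of $\sum_{n\in\Z}F(\cdot+n)$. This functional is linear, positive and translation invariant. It therefore agrees with $\int F\,dx$ on Riemann integrable functions, and it satisfies the Cauchy--Schwarz inequality. It is only finitely additive, and no convergence theorem will be applied to it.

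We now fix the notation for symmetric spaces. The references are \cite{H} and \cite[Chapter VI]{Kn}. Let $G$ be a compact, connected and simply connected Lie group with an involution $\theta$. Its fixed point group $K$ is connected, and $(G,K)$ is a compact Gelfand pair. Put $M=G/K$ and $o=eK$. Let $\fg=\fk\oplus\fp$ be the eigenspace decomposition, and write $\Exp\xi=(\exp\xi)o$ for $\xi\in\fp$. We assume that $\fk$ contains no non-zero ideal of $\fg$ and acts irreducibly on $\fp$.

Let $\fa\subset\fp$ be maximal abelian, so that $M=K\Exp\fa$, and let $\mathfrak m$ be its centralizer in $\fk$. For $\beta\in\fa$ put
$$
\fg_\beta=\{e\in\fk\oplus i\fp \mid [iH,e]=\ip{\beta}{H}e \text{ for all } H\in\fa\},\qquad m_\beta=\dim\fg_\beta .
$$
The $\beta\ne0$ with $m_\beta>0$ form an irreducible root system $\Sigma$. Its Weyl group $W$ is generated by the reflections $s_\beta$. With $\fk_\beta=\{e+\theta e\mid e\in\fg_\beta\}$ and $\fp_\beta=\{i(e-\theta e)\mid e\in\fg_\beta\}$ we have $\fk=\mathfrak m+\sum_{\beta\in\Sigma}\fk_\beta$, and $s_\beta$ is induced by an element of $\exp\fk_\beta$. The normalizer of $K$ is $N=K\exp\Lambda$, where $\Lambda$ is the lattice of those $H\in\fa$ with $\ip{\beta}{H}\in\pi\Z$ for all $\beta\in\Sigma$. So $A=N/K$ is a finite abelian group. As a subset of $M$ it is the set of fixed points of $K$.

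We call a non-zero $e\in\fk\oplus i\fp$ \emph{normalized} if $h_e=[\theta e,e]$ satisfies $[h_e,e]=2e$. Then $(e,h_e,-\theta e)$ is an $\mathfrak{sl}_2$-triple. The plane spanned by $ih_e$ and $i(e-\theta e)$ is tangent at $o$ to a totally geodesic surface $Y_e\subset M$ of constant positive curvature, and $\exp\R(e+\theta e)$ is its group of rotations about $o$. Every non-zero $e\in\fg_\beta$ has a normalized multiple, for which $h_e=2i\beta/|\beta|^2$.

From the table of multiplicities in \cite[Chapter X]{H} we use two facts.
\begin{enumerate}
\item[(M1)] If $\Sigma$ is of type $BC_n$, with roots $\pm\epsilon_j$, $\pm2\epsilon_j$ and $\pm\epsilon_j\pm\epsilon_k$, then $m_{\epsilon_j}\ge2$ and $m_{\epsilon_j\pm\epsilon_k}>m_{2\epsilon_j}$.
\item[(M2)] If $\Sigma$ is of type $A_1$, $A_2$ or $G_2$ and has a root of multiplicity one, then $M$ is $\S^2$, $SU(3)/SO(3)$ or $G_2/SO(4)$ respectively.
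\end{enumerate}

\section{Main Results}

\begin{defn} A pair $(G,K)$ as in Section 2 is called admissible if $G/K$ is neither $\S^2$ nor $SU(3)/SO(3)$. For a group $L$, we denote by $\cQ_K^\sharp(G,L)$ the set of functions in $\cQ(G\times L)$ which are bi-invariant with respect to $K$ in the first variable.
\end{defn}

The admissible spaces include the spheres of dimension at least $3$, the complex and quaternionic projective spaces of dimension at least $4$, the Cayley plane, and the compact simply connected simple Lie groups. Quotients such as the real projective spaces of dimension at least $3$ are covered by lifting to the universal covering.

The essential statement concerns representations.

\begin{thm}\label{thm:rep} Let $(G,K)$ be admissible, and let $\pi$ be any representation of $G$. If $v\in\cH_0$ is fixed by $K$, then
$$
\ip{\pi(x)v}{v}=0,\qquad x\in G\setminus N.
$$
\end{thm}

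\begin{thm}\label{thm:main} Let $(G,K)$ be admissible, let $L$ be a group and let $f:G\times L\to\C$ be any function. Then $f\in\cQ_K^\sharp(G,L)$ if and only if there are functions $B:Z\to\cQ(L)$ and $C:\widehat A\to\cQ(L)$ with $\sum_{\varphi\in Z}B(\varphi)(e_L)<\infty$ such that
\begin{equation}\label{eq:expand}
f(x,u)=\sum_{\varphi\in Z}B(\varphi)(u)\varphi(x)+\sum_{\chi\in\widehat A}C(\chi)(u)\varepsilon_\chi(x),\quad x\in G,\ u\in L.
\end{equation}
The series converges uniformly, the coefficients are unique, and
\begin{equation}\label{eq:coef}
B(\varphi)(u)=\delta(\varphi)\int_G f(x,u)\overline{\varphi(x)}\,d\omega_G(x).
\end{equation}
If $L$ is a topological group and $f(e_G,\cdot)$ is continuous, then all $B(\varphi)$ and $C(\chi)$ belong to $\cP(L)$.
\end{thm}

Note that the measurability of the integrand in \eqref{eq:coef} is part of the conclusion. For Euclidean spaces we have the following result.

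\begin{thm}\label{thm:euclid} Let $d\ge2$ and let $\psi:[0,\infty[\,\to\C$ be any function. Then $x\mapsto\psi(|x|)$ belongs to $\cQ(\R^d)$ if and only if
$$
\psi=\psi_c+c\,1_{\{0\}},
$$
where $c\ge0$ and $x\mapsto\psi_c(|x|)$ belongs to $\cP(\R^d)$.
\end{thm}

\section{Proofs}

We begin with two lemmas about the real line.

\begin{lemma}\label{lem:weyl} Let $U$ be a representation of $\R$ without non-zero continuous vectors. For every non-constant real polynomial $P$, every Riemann integrable function $\phi$ with bounded support, and all vectors $\xi,\eta$,
\begin{equation}\label{eq:weyl}
\int\phi(x)\ip{U(P(x))\xi}{\eta}\,dm(x)=0.
\end{equation}
\end{lemma}

\begin{proof} We use induction on the degree. Let first $P(x)=\lambda x+\mu$ with $\lambda\ne0$. The integral equals $\ip{\zeta}{\eta}$ for a vector $\zeta$ independent of $\eta$. By translation invariance, $U(\lambda s)\zeta$ is the vector obtained when $\phi$ is replaced by $\phi(\cdot-s)$. Hence
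$$
\|U(\lambda s)\zeta-\zeta\|\le\|\xi\|\int|\phi(x-s)-\phi(x)|\,dx\to0,\qquad s\to0.
$$
So $\zeta$ is continuous, and $\zeta=0$.

Let now $\deg P\ge2$. Choose distinct $s_1,\ldots,s_n\in[0,1]$ and put
$$
S(x)=\frac1n\sum_{j=1}^n\phi(x+s_j)U(P(x+s_j))\xi .
$$
The integral in \eqref{eq:weyl} equals $\int\ip{S(x)}{\eta}\,dm(x)$. The function $S$ is supported by an interval whose length $\ell$ does not depend on $n$. So the squared modulus of the integral is at most $\ell\|\eta\|^2\int\|S(x)\|^2dm(x)$. When $\|S(x)\|^2$ is expanded, the term with indices $j\ne k$ is a multiple of
$$
\phi(x+s_j)\overline{\phi(x+s_k)}\,\ip{U\big(P(x+s_j)-P(x+s_k)\big)\xi}{\xi}.
$$
The polynomial appearing here has degree $\deg P-1\ge1$, so this term has integral zero. The terms with $j=k$ contribute $n^{-1}\|\xi\|^2\int|\phi|^2dx$. Now let $n\to\infty$.
\end{proof}

\begin{lemma}\label{lem:add} Let $I$ be an open interval and $F$ a bounded function on its closure $\overline I$. Suppose that for each $t_0\in I$ there are $\epsilon>0$ and bounded maps $p,q$ from $]-\epsilon,\epsilon[$ to a Hilbert space $\cH$ with
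\begin{equation}\label{eq:add}
F(t_0+a+b)=\ip{p(a)}{q(b)},\qquad |a|,|b|<\epsilon.
\end{equation}
Then there is a bounded continuous function $g$ on $I$ such that
\begin{equation}\label{eq:poly}
\int_{-1}^1F(P(x))\,dm(x)=\int_{-1}^1g(P(x))\,dx
\end{equation}
for every non-constant real polynomial $P$ which maps $[-1,1]$ into $\overline I$.
\end{lemma}

\begin{proof} Let $\mathcal B$ be the set of all matrix coefficients $t\mapsto\ip{U(t)\xi}{\eta}$ of representations of $\R$. It is a translation invariant algebra. It contains $C_c^\infty(\R)$, since these functions are Fourier transforms of integrable functions. We claim that
\begin{equation}\label{eq:FS}
\omega F\in\mathcal B,\qquad \omega\in C_c^\infty(I).
\end{equation}

Give the bounded functions $\R\to\cH$ with bounded support the semi-inner product $\int\ip{p_1(x)}{p_2(x)}\,dm(x)$. The translations $U(t)p_1=p_1(\cdot+t)$ define a representation on the associated Hilbert space. Let $\beta\ge0$ be an even smooth function with support in $]-\epsilon,\epsilon[$ and $\beta(0)>0$. Put $\tilde p(x)=\beta(x)p(x)$ and $\tilde q(x)=\beta(x)q(-x)$. By \eqref{eq:add},
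$$
\ip{U(t)\tilde p}{\tilde q}=\int\beta(x+t)\beta(x)F(t_0+t)\,dm(x)=(\beta*\beta)(t)F(t_0+t).
$$
As $\beta*\beta$ is smooth and positive near $0$, this proves \eqref{eq:FS} for $\omega$ supported near $t_0$. A partition of unity gives the general case.

Thus $\omega F=g_\omega+h_\omega$, where $g_\omega$ is continuous and $h_\omega$ is a matrix coefficient of a representation without non-zero continuous vectors. For $\phi\in C_c(I)$ we have $|\int\phi F\,dm|\le\sup|F|\int|\phi|\,dx$. So there is $g\in L^\infty(I)$, bounded by $\sup|F|$, with $\int\phi F\,dm=\int\phi g\,dx$ for all such $\phi$. Lemma~\ref{lem:weyl} with $P(x)=x$ gives
$$
\int\phi g_\omega\,dx=\int\phi\,\omega F\,dm=\int\phi\,\omega g\,dx,\qquad\phi\in C_c(\R).
$$
Hence $g$ can be chosen continuous on $I$, and then $g_\omega=\omega g$.

By Lemma~\ref{lem:weyl} again, \eqref{eq:poly} holds for the pair $\omega F,\omega g$. If $0\le\omega\le1$, removing $\omega$ changes each side by at most $\sup|F|\int_{-1}^1(1-\omega(P(x)))\,dx$. This Riemann integral tends to $0$ when $\omega$ increases to $1$ on $I$, because $P(x)\in I$ for all but finitely many $x\in[-1,1]$.
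\end{proof}

We apply the lemma to three spaces. On each of them we use the function $t$ of the distance, and the interval $I$, given in the following table. Points of $\CP^2$ are represented by unit vectors in $\C^3$.
$$
\begin{array}{c|ccc}
 & \R^2 & \S^3 & \CP^2\\ \hline
t(y,z) & |y-z|^2 & y\cdot z & |\ip{y}{z}|^2\\
I & ]0,\infty[ & ]-1,1[ & ]0,1[
\end{array}
$$

\begin{prop}\label{prop:core} In each of the three cases, let $F:\overline I\to\C$ be a function such that $F(t(y,z))$ is a positive definite kernel. Then $F$ is continuous on $I$.
\end{prop}

\begin{proof} The function $F$ is real. We may assume that $F(t(y,z))=\ip{v_y}{v_z}$ with unit vectors $v_y$.

We first verify \eqref{eq:add}. It suffices to find curves $y(a)$ and $z(b)$, defined on open intervals, with $t(y(a),z(b))=a+b$ and such that $a+b$ takes a prescribed value in $I$. In $\R^2$ take $y(a)=(\sqrt a,0)$ and $z(b)=(0,\sqrt b)$ for $a,b>0$. In $\S^3$ take, for $|a|,|b|<1/2$,
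\begin{equation}\label{eq:curves}
y(a)=\tfrac1{\sqrt2}\big(1,2a,\sqrt{1-4a^2},0\big),\qquad z(b)=\tfrac1{\sqrt2}\big(2b,1,0,\sqrt{1-4b^2}\big).
\end{equation}
In $\CP^2$ fix $0<\lambda<1/2$, and for $|a|<\lambda<b<1/2$ take
$$
y(a)=\tfrac1{\sqrt2}(1,u,0),\qquad z(b)=\big(z_1,z_2,\sqrt{1-2b}\big).
$$
Here $|u|=1$ and $\lambda\operatorname{Re}u=a$, while $z_1,z_2>0$ satisfy $z_1^2+z_2^2=2b$ and $z_1z_2=\lambda$. Then $t=\frac12|z_1+uz_2|^2=a+b$. These values fill $]0,\lambda+\frac12[$, and $\lambda$ may be close to $1/2$. So Lemma~\ref{lem:add} applies and provides a function $g$.

Next we consider concentric circles. In the three cases put
$$
z(r,\vartheta)=(r\cos\vartheta,r\sin\vartheta),\quad(\cos r,\sin r\cos\vartheta,\sin r\sin\vartheta,0),\quad(\cos r,e^{i\vartheta}\sin r,0),
$$
where $r$ ranges over $]0,\infty[$, $]0,\pi[$ and $]0,\pi/2[$ respectively. Let $o$ be the common centre, which corresponds to $r=0$. The number $t_r=t(z(r,\vartheta),o)$ does not depend on $\vartheta$, and $r\mapsto t_r$ is a homeomorphism onto $I$. Moreover
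$$
t\big(z(r,\vartheta),z(r',\vartheta')\big)=a(r,r')+b(r,r')\cos(\vartheta-\vartheta'),
$$
where $a$ and $b$ are continuous and $b$ has no zeros.

Fix $n$, and for $x\in[-1,1]$ put
$$
S_r(x)=\frac1n\sum_{j=1}^n v_{z(r,\,j\arccos x)}.
$$
Since $\ip{S_r(x)}{v_o}=F(t_r)$ for every $x$, we have
\begin{equation}\label{eq:diff}
2|F(t_r)-F(t_{r'})|^2\le\int_{-1}^1\|S_r(x)-S_{r'}(x)\|^2\,dm(x).
\end{equation}
Expand the right-hand side as a sum over pairs $(j,k)$. The terms with $j=k$ contribute at most $8/n$. For $l=|j-k|\ge1$ we have $\cos(l\arccos x)=T_l(x)$, a Chebyshev polynomial. By \eqref{eq:poly} the term with indices $(j,k)$ is therefore
$$
n^{-2}\big(\Gamma_l(r,r)+\Gamma_l(r',r')-\Gamma_l(r,r')-\Gamma_l(r',r)\big),
$$
where
$$
\Gamma_l(r,r')=\int_{-1}^1g\big(a(r,r')+b(r,r')T_l(x)\big)\,dx.
$$
This is an ordinary integral, and it is continuous in $(r,r')$ by dominated convergence. So the terms with $j\ne k$ tend to $0$ as $r'\to r$, and \eqref{eq:diff} gives
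$$
\limsup_{r'\to r}|F(t_r)-F(t_{r'})|^2\le4/n.
$$
Since $n$ is arbitrary, $F$ is continuous at $t_r$.
\end{proof}

\begin{cor}\label{cor:rankone} Let $X$ be $\R^d$ with $d\ge2$, or a compact symmetric space of rank one and dimension at least $3$. Let $\rho$ be its distance and $D$ its diameter. If $\psi(\rho(y,z))$ is a positive definite kernel on $X$, then $\psi=\psi_c+\psi_0$, where both terms define positive definite kernels, $\psi_c$ is continuous, and $\psi_0=0$ on $]0,D[$. In particular $\psi$ has a limit from the right at $0$.
\end{cor}

\begin{proof} The space $X$ contains an isometric copy of $\R^2$, $\S^3$, $\mathbb{RP}^3$ or $\CP^2$, suitably scaled, with diameter $D$. A kernel on $\mathbb{RP}^3$ lifts to $\S^3$. So $\psi$ is continuous on $]0,D[$ by Proposition~\ref{prop:core}. Hence $f(x)=\psi(\rho(xo,o))$ is a positive definite Borel function on the isometry group of $X$. Its parts $f_c$ and $f_0$ are bi-invariant under the stabilizer of $o$, so they are functions $\psi_c$ and $\psi_0$ of the distance. By Lemma~\ref{lem:meas}, $\psi_0$ vanishes almost everywhere. It is continuous on $]0,D[$, so it vanishes there.
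\end{proof}

{\it Proof of Theorem~\ref{thm:euclid}.} Necessity is Corollary~\ref{cor:rankone} with $D=\infty$. Sufficiency holds because $1_{\{0\}}$ is positive definite. \hfill$\square$

\medskip

We turn to an admissible pair $(G,K)$. Let $\pi$ be a representation of $G$ and $v$ a vector fixed by $K$. Put $v_{xo}=\pi(x)v$ for $x\in G$. Then $\kappa(y,z)=\ip{v_y}{v_z}$ is a $G$-invariant positive definite kernel on $M$. We fix a root $\alpha$, which is a long root if $\Sigma$ is of type $G_2$ and a shortest root otherwise, and we put
$$
\kappa_\alpha(s)=\kappa(o,\Exp s\alpha),\qquad s\in\R.
$$
This function is even, because $-\alpha\in W\alpha$.

By an \emph{$\alpha$-surface} we mean a set $xY_e$, where $x\in G$ and $e$ is normalized with $h_e\in\R i\alpha$. If two points of an $\alpha$-surface have intrinsic distance $s|\alpha|$, then $\kappa$ takes the value $\kappa_\alpha(s)$ on them.

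Some circles in the orbits of $K$ lie in $\alpha$-surfaces. Let $\beta\in W\alpha$, let $e\in\fg_\beta$ be normalized, and let $H\in\fa$ be small with $\ip{\beta}{H}\ne0$. Write $H=H'+s\beta$ with $H'\perp\beta$. Since $H'$ commutes with $e+\theta e$, we have
\begin{equation}\label{eq:circle}
\exp u(e+\theta e)\Exp H=\exp H'\,\exp u(e+\theta e)\Exp s\beta,\qquad u\in\R.
\end{equation}
This is a circle of positive radius in the $\alpha$-surface $(\exp H')Y_e$.

\begin{lemma}\label{lem:limit} The limit $\gamma_0=\lim_{s\to0,\,s\ne0}\kappa_\alpha(s)$ exists.
\end{lemma}

\begin{proof} By Corollary~\ref{cor:rankone} it suffices that $\alpha$ is tangent at $o$ to a totally geodesic subspace of rank one and dimension at least $3$. Indeed, such a subspace is two-point homogeneous under a subgroup of $G$, so the restriction of $\kappa$ to it is a function of its distance. If $m_\alpha\ge2$, we can use the subspace tangent to $\R\alpha+\fp_\alpha+\fp_{2\alpha}$.

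Suppose that $m_\alpha=1$. By (M1), (M2) and admissibility, $\Sigma$ is reduced and not of type $A_1$ or $A_2$.

If $\Sigma$ is of type $G_2$, then $M=G_2/SO(4)$, and $\theta$ is conjugation by an element of order two in a maximal torus. The long roots of this torus define a subgroup $SU(3)$. It contains the element, which is not central in it because the centre has order three. The orbit of $o$ under $SU(3)$ is thus a totally geodesic $\CP^2$. Its tangent vectors have eigenvalues $ic,-ic,0$ in $\mathfrak{su}(3)$, so they are conjugate under $G$ to multiples of a long root. Here $\fa$ is a Cartan subalgebra of $\fg$, and elements of $\fa$ conjugate under $G$ are conjugate under $W$. Hence the tangent vectors are conjugate under $K$ to multiples of $\alpha$, which settles this case.

In the remaining cases the Dynkin diagram of $\Sigma$ has a subdiagram of type $B_2$, or it is simply laced and has a subdiagram of type $A_3$. In both cases $\alpha$ is conjugate under $W$ to a shortest root of the subdiagram. Choose a normalized $e_j\in\fg_{\beta_j}$ for each of its simple roots $\beta_j$. Since $\beta_j-\beta_k$ is not a root, the elements $e_j,h_{e_j},-\theta e_j$ satisfy Serre's relations. They generate a $\theta$-stable copy of $\mathfrak{so}(2,3)$ or $\mathfrak{sl}(4,\R)$. Passing to the compact dual and pulling back $\kappa$, we may assume that $M$ is $SO(5)/(SO(2)\times SO(3))$ or $SU(4)/SO(4)$.

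In the first case $\fp=\R^2\otimes\R^3$, and a short root is a decomposable tensor $\xi\otimes\eta$. It lies in $\xi\otimes\R^3$, which is tangent to a totally geodesic $\S^3$.

In the second case we use standard coordinates on $\fa$, with $\alpha$ proportional to $(1,-1,0,0)$. Let $H\ne0$ be a small multiple of $(3,-1,-1,-1)$ and put $y=\Exp H$. This point is fixed by $SO(3)$, so $k\mapsto ky$ defines an equivariant map from $\S^3=SO(4)/SO(3)$ to $M$. The pull-back of $\kappa$ is a function of the distance on $\S^3$. Let $k_u\in\exp\fk_\alpha$ be the rotation by the angle $u$ in the first two coordinates. By Corollary~\ref{cor:rankone}, $\kappa(y,k_uy)$ has a limit as $u\to0$, $u\ne0$. By \eqref{eq:circle} we have $\kappa(y,k_uy)=\kappa_\alpha(s(u))$, where $s$ is continuous, $s(0)=0$, and $s(u)>0$ for small $u\ne0$. So $\kappa_\alpha$ has a limit as well.
\end{proof}

\begin{lemma}\label{lem:weak} Let $Y$ be an $\alpha$-surface and $y\in Y$. Then $v_z$ converges weakly as $z\to y$ in $Y\setminus\{y\}$. The limit $w$ satisfies $\|w\|^2=\ip{w}{v_y}=\gamma_0$.
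\end{lemma}

\begin{proof} Let $z_n,z_n'\to y$ in $Y\setminus\{y\}$, and suppose that $v_{z_n}\to w$ and $v_{z_n'}\to w'$ weakly. Then $\ip{w}{w'}=\lim_n\lim_k\kappa(z_n,z_k')$. When $n$ is large and $k$ is large in terms of $n$, the points $z_n$ and $z_k'$ are distinct and close. So $\ip{w}{w'}=\gamma_0$. In the same way $\|w\|^2=\|w'\|^2=\gamma_0$, whence $w=w'$. Every bounded sequence has a weakly convergent subsequence, so the limit exists. Finally $\ip{w}{v_y}=\lim_n\kappa(z_n,y)=\gamma_0$.
\end{proof}

\begin{lemma}\label{lem:cont} The weak limit $w$ of $v_{\Exp s\alpha}$ as $s\to0$, $s\neq 0$, is fixed by $K$ and is a continuous vector for $G$.
\end{lemma}

\begin{proof} Let $K_1$ be the group generated by those one-parameter subgroups of $K$ which fix $w$. It is arcwise connected, hence a connected Lie subgroup by Yamabe's theorem \cite{Y}. We show that its Lie algebra $\fk_1$ equals $\fk$.

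An element of $K$ which fixes $\alpha$ also fixes $w$. So $\fk_1$ contains $\mathfrak m$, and $\fk_\beta$ for $\beta\perp\alpha$. If $e$ is normalized and $h_e\in\R i\alpha$, then $Y_e$ contains the geodesic $\Exp\R\alpha$. By Lemma~\ref{lem:weak}, $w$ is the limit of $v_z$ along all of $Y_e$, so the rotations of $Y_e$ about $o$ fix $w$. Thus
\begin{equation}\label{eq:rot}
e+\theta e\in\fk_1\quad\text{whenever $e$ is normalized and } h_e\in\R i\alpha.
\end{equation}
In particular $\fk_\beta\subset\fk_1$ when $\beta$ is proportional to $\alpha$.

Let $\beta$ be a root which is neither proportional nor orthogonal to $\alpha$, and put $\gamma=-s_\alpha\beta$. Then $m_\gamma=m_\beta$, $|\gamma|=|\beta|$, $\beta\ne\gamma$, and $\beta+\gamma$ is a non-zero multiple of $\alpha$. We claim that
\begin{equation}\label{eq:mult}
m_\beta>m_{\beta-\gamma}\quad\Longrightarrow\quad\fk_\beta\subset\fk_1.
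\end{equation}
Let $e\in\fg_\beta$ be normalized. By the assumption, the linear map $e'\mapsto[e,\theta e']$ from $\fg_\gamma$ to $\fg_{\beta-\gamma}$ has a normalized vector $e'$ in its kernel. For $E=e\pm e'$ we get
$$
[\theta E,E]=h_e+h_{e'}=\frac{2i(\beta+\gamma)}{|\beta|^2},\qquad[h_e+h_{e'},E]=\frac{|\beta+\gamma|^2}{|\beta|^2}\,E.
$$
So \eqref{eq:rot} applies to a positive multiple of $E$, for both signs. Adding the two results gives $e+\theta e\in\fk_1$, and \eqref{eq:mult} follows.

Suppose that $\Sigma$ is not of type $G_2$, so that $\alpha$ is a shortest root. Then either $|\beta|=|\alpha|$ and $|\beta-\gamma|=\sqrt3|\alpha|$, or $|\beta|=\sqrt2|\alpha|$ and $|\beta-\gamma|=2|\alpha|$. Hence $\beta-\gamma$ is not a root, except in type $BC_n$, where the inequality in \eqref{eq:mult} is (M1). Therefore $\fk_1=\fk$.

In type $G_2$ the root $\alpha$ is long. For long $\beta$ we have $|\beta-\gamma|=\sqrt3|\alpha|$, so \eqref{eq:mult} applies. Thus $\fk_1$ contains $\fk_\beta$ for all long roots, and for the short roots orthogonal to $\alpha$. The reflections in the long roots are then induced by elements of $K_1$. They permute the three lines of short roots transitively, so again $\fk_1=\fk$. In all cases $K$ fixes $w$.

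Next,
$$
\ip{\pi(\exp s\alpha)w}{w}=\lim_{a\to0}\lim_{b\to0}\kappa_\alpha(s+a-b),
$$
and this tends to $\gamma_0=\|w\|^2$ as $s\to0$, $s\ne0$. So $\|\pi(\exp sX)w-w\|\to0$ for $X=\alpha$. Since $K$ fixes $w$, the same is true for all $X\in\fk\cup\Ad(K)\alpha$. By irreducibility this set contains a basis $X_1,\ldots,X_n$ of $\fg$. The products $\exp(s_1X_1)\cdots\exp(s_nX_n)$ are local coordinates at $e_G$, and such a product moves $w$ by at most $\sum_j\|\pi(\exp s_jX_j)w-w\|$. Hence $w$ is continuous.
\end{proof}

{\it Proof of Theorem~\ref{thm:rep}.} Since $v\in\cH_0$ and $w\in\cH_c$, we have $\gamma_0=\ip{w}{v}=0$. So all the weak limits in Lemma~\ref{lem:weak} are zero.

Let $H\in\fa$ be small and non-zero, and put $y=\Exp H$. As $W\alpha$ spans $\fa$, there is $\beta\in W\alpha$ with $\ip{\beta}{H}\ne0$. Choose points $z_n\ne y$ on the circle \eqref{eq:circle} which converge to $y$. Then $v_{z_n}\to0$ weakly. But $z_n\in Ky$, so $\kappa(z_n,o)=\kappa(y,o)$ for all $n$. Hence $\kappa(y,o)=0$. By invariance, $\kappa$ vanishes on all pairs of distinct points which are sufficiently close.

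Now let $x\notin N$. The orbit $Kxo$ is connected and is not a point, so it contains infinitely many points $z_n$ which are all close to each other. The vectors $v_{z_n}$ are orthogonal and have norm $\|v\|$, and $\ip{v_{z_n}}{v}=\ip{\pi(x)v}{v}$ for all $n$. By Bessel's inequality this number is zero. \hfill$\square$

\medskip

{\it Proof of Theorem~\ref{thm:main}.} Let $f\in\cQ_K^\sharp(G,L)$. Then $f(x,u)=\ip{\pi(x)\tau(u)v}{v}$, where $\pi$ and $\tau$ are commuting representations of $G$ and $L$, and $K$ fixes $v$. The subspaces $\cH_c$ and $\cH_0$ defined by $\pi$ are invariant under $\tau$. So $v=v_c+v_0$ gives $f=f_c+f_0$ with both terms in $\cQ_K^\sharp(G,L)$.

Give $L$ the discrete topology. Then $f_c$ is continuous, and Theorem~\ref{thm:BPP} yields the first sum in \eqref{eq:expand}. The vectors $v_0$ and $\tau(u)v_0$ belong to $\cH_0$ and are fixed by $K$. By Theorem~\ref{thm:rep} and polarization, $f_0(x,u)=0$ for $x\notin N$. The restriction of $f_0$ to $N\times L$ is a positive definite function on $A\times L$. Theorem~\ref{thm:BPP} for the finite abelian group $A$ with the trivial subgroup yields the second sum.

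Conversely, a positive definite function on a subgroup remains positive definite when extended by zero. So $\varepsilon_\chi\in\cQ(G)$, and every function \eqref{eq:expand} belongs to $\cQ_K^\sharp(G,L)$. The terms of the series are bounded by $B(\varphi)(e_L)$, which gives uniform convergence. Since $N$ is a null set, \eqref{eq:coef} holds. This determines $B$, and then $C$.

Finally, each coefficient $\psi=B(\varphi)$ or $C(\chi)$ satisfies
$$
0\le\psi(e_L)-\operatorname{Re}\psi(u)\le f(e_G,e_L)-\operatorname{Re}f(e_G,u),
$$
because the right-hand side is the sum of all these non-negative differences. If $f(e_G,\cdot)$ is continuous, then $\operatorname{Re}\psi$ is continuous at $e_L$. Being positive definite, $\psi$ is then continuous. \hfill$\square$

\section{The sphere $\S^d$ in $\R^{d+1}$}

For $d\ge3$ the pair $(\operatorname{Spin}(d+1),\operatorname{Spin}(d))$ is admissible. The bi-invariant functions are the functions of the inner product in $[-1,1]$, and the spherical functions are the polynomials $c_n(d,\cdot)$. The group $K$ fixes two antipodal points. So $A$ has order two, and its characters give the functions
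$$
\varepsilon_+=1_{\{1\}}+1_{\{-1\}},\qquad\varepsilon_-=1_{\{1\}}-1_{\{-1\}}.
$$
Theorem~\ref{thm:main} now removes the continuity assumption from the theorems of Schoenberg \cite{S42} and of Berg and Porcu \cite{BP}.

\begin{thm}\label{thm:sphere} Let $d\ge3$, let $L$ be a group and let $f:[-1,1]\times L\to\C$ be any function. The kernel $f(\xi\cdot\eta,u^{-1}v)$ is positive definite on $\S^d\times L$ if and only if
$$
f(x,u)=\sum_{n=0}^\infty\varphi_n(u)c_n(d,x)+\psi_+(u)\varepsilon_+(x)+\psi_-(u)\varepsilon_-(x),
$$
where $\varphi_n,\psi_+,\psi_-\in\cQ(L)$ and $\sum_n\varphi_n(e_L)<\infty$.
\end{thm}

Take $L$ trivial. The theorem then says that every isotropic covariance function on $\S^d$, $d\ge3$, is the covariance of the sum of two uncorrelated fields. One is continuous in mean square. The other is a noise whose values at distinct points are uncorrelated unless the points are antipodal.

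\begin{rem}\label{rem:open}{\rm The theorem is false for $d=1$, as the discontinuous characters of the circle show. We do not know whether it holds for $d=2$. The only step in Proposition~\ref{prop:core} which requires $d\ge3$ is \eqref{eq:curves}, where each curve uses a coordinate of its own to stay on the sphere. On $\S^2$ the same device gives curves with inner product $ab$ instead of $a+b$, and Lemma~\ref{lem:weyl} does not apply to the multiplicative group. For $SU(3)/SO(3)$ the only missing step is Lemma~\ref{lem:limit}. That space contains a totally geodesic $\S^2$ tangent to $\alpha$, so a positive answer for $\S^2$ would settle it too.}
\end{rem}

\section{The complex sphere $\Omega_{2q}$ in $\C^q$}

The unit sphere $\Omega_{2q}$ of $\C^q$ belongs to the Gelfand pair $(U(q),U(q-1))$, which is not symmetric. The bi-invariant functions are functions on the closed unit disc $\overline\D$. The spherical functions are the disc polynomials $R^{q-2}_{m,n}$, $m,n\ge0$, and $\delta(R^{q-2}_{m,n})\to\infty$ as $m+n\to\infty$, cf. \cite[Section 6]{BPP}. The continuous positive definite functions were found by Menegatto and Peron \cite{MP}. In this example $N/K$ is the circle $\T$, and non-measurable functions do occur, but only on the boundary of the disc.

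\begin{thm}\label{thm:complex} Let $q\ge3$ and let $f:\overline\D\to\C$ be any function. The kernel $f(\ip{\xi}{\eta})$ is positive definite on $\Omega_{2q}$ if and only if
$$
f=\sum_{m,n\ge0}a_{m,n}R^{q-2}_{m,n}+h,
$$
where $a_{m,n}\ge0$, $\sum a_{m,n}<\infty$, and $h$ is a member of $\cQ(\T)$, extended by zero to $\overline\D$.
\end{thm}

\begin{proof} The condition is sufficient, since $h$ corresponds to a positive definite function on $U(1)\times U(q-1)$ extended by zero. For the converse let $\mathcal C$ be the convex set of all $f$ with a positive definite kernel and $f(1)=1$. It is compact under pointwise convergence. Let $\mathcal C_0$ be the closed subset of functions which vanish on $\D$.

Let $\varphi\notin\mathcal C_0$ be an extreme point of $\mathcal C$. The corresponding cyclic representation $\pi$ of $U(q)$ is irreducible, so the centre acts by scalars. Hence $|\varphi|^2$, a matrix coefficient of $\pi\otimes\overline\pi$, is bi-invariant for the admissible pair $(SU(q),S(U(1)\times U(q-1)))$. For this pair $N=K$, and $|\varphi|^2$ does not vanish identically outside $K$. By Theorem~\ref{thm:rep}, $\pi\otimes\overline\pi$ has a non-zero continuous vector for $SU(q)$. It therefore has a non-zero finite dimensional subrepresentation $\sigma$ of $SU(q)$.

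This gives a non-zero Hilbert--Schmidt operator which intertwines $\pi\otimes\sigma$ and $\pi$ on $SU(q)$. So $\pi$ has a non-zero finite dimensional subspace invariant under $SU(q)$. As $U(q)=\T\cdot SU(q)$, it follows that $\pi$ is finite dimensional. By van der Waerden's theorem \cite{W}, finite dimensional unitary representations of $SU(q)$ are continuous. Since $SU(q)$ is transitive on $\Omega_{2q}$, the function $\varphi$ is continuous. Being extreme, it is a disc polynomial.

For $R=R^{q-2}_{m,n}$ and $z\in\D$, the functional equation of spherical functions reads
$$
|R(z)|^2=\frac{q-2}{\pi}\int_\D R\big(|z|^2+(1-|z|^2)\zeta\big)(1-|\zeta|^2)^{q-3}\,d\zeta,
$$
where $d\zeta$ is area measure. As $m+n\to\infty$, the functions $R$ are bounded by $1$ and tend to $0$ in measure, because $\delta(R)\to\infty$. Hence $R(z)\to0$ for each $z\in\D$. The union $\mathcal E$ of $\mathcal C_0$ and the disc polynomials is therefore compact.

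Since $\mathcal E$ contains all extreme points, the Krein--Milman theorem shows that each $f\in\mathcal C$ is the barycentre of a Radon probability measure on $\mathcal E$. Let $a_{m,n}$ be its mass at $R^{q-2}_{m,n}$. The remaining part of the measure gives a function $h$ which vanishes on $\D$ and has a positive definite kernel. Restricting this kernel to a circle $\T\xi$ shows that $h|_\T\in\cQ(\T)$.
\end{proof}

\section{Compact simple Lie groups}

A \emph{trace} on a group is a positive definite class function with value $1$ at the neutral element. The extreme traces classify the representations which generate finite factors. They have been determined for many algebraic groups over infinite fields, see Peterson and Thom \cite{PT} and Bekka \cite{Be}. Those results concern isotropic groups, and the proofs use unipotent subgroups, which a compact group does not have.

Let $S$ be a compact, connected and simply connected simple Lie group with centre $Z(S)$. Put $G=S\times S$ and let $K$ be the diagonal. This pair is admissible, and $A\cong Z(S)$. The formula $f(x,y)=\tau(xy^{-1})$ identifies the bi-invariant positive definite functions on $G$ with the positive definite class functions $\tau$ on $S$. The spherical functions correspond to the normalized irreducible characters. So Theorem~\ref{thm:main}, with $L$ trivial, gives the following.

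\begin{thm}\label{thm:traces} Every trace on the abstract group $S$ is, in a unique way, a countable convex combination of the following functions:
\begin{enumerate}
\item[{\rm(i)}] the normalized characters of the continuous irreducible representations of $S$;
\item[{\rm(ii)}] the characters of $Z(S)$, extended by zero.
\end{enumerate}
In particular these functions are precisely the extreme traces.
\end{thm}

Thus a representation of $S$ which generates a finite factor is either a multiple of a continuous irreducible representation, or it is quasi-equivalent to the representation induced from a character of the centre. This extends van der Waerden's theorem \cite{W} from matrix algebras to all finite factors.

\end{document}
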